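# Exact Rydberg Crystals from Quantum Fluctuations: Gap, Stability and Ising Scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum fluctuations can select a crystal from the degenerate configurations allowed by the Rydberg blockade. For a chain with Rabi driving and dipolar hopping, the evidence for such a phase has consisted of numerical simulations and a line of exact product states. We prove that the phase exists. At zero detuning and hopping $t=\Omega/2$, the chain has exactly two ground states, and its gap lies between $(3-2\sqrt2)\,\Omega$ and $\Omega/3$ in the thermodynamic limit. The gap and the long-range order persist on an open interval of couplings. The same construction gives stable crystals of every period in one dimension, on hypercubic lattices of every dimension, and on the triangular lattice. In a weak-drive scaling limit we also prove that the low-energy spectrum of the chain converges to that of a free Majorana field. This gives the Ising exponents and the critical detuning of the limit in closed form.

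*Introduction.—*When a classical system has many ground states, fluctuations may favor an ordered subset of them [1]. The Rydberg blockade supplies such a degeneracy without geometric frustration, and simulations on the square lattice show that a resonant drive then produces a density wave [2]. This effect is hard to establish analytically, since all terms that lift the degeneracy are of the same order.

Atoms with two Rydberg levels offer dipolar exchange as a second source of fluctuations [3]. Zeybek, Schmelcher and Mukherjee [4] found numerically that exchange and drive together crystallize a blockaded chain at zero detuning. They located an Ising transition at $\epsilon=t/\Omega\approx0.429$ and observed that the entanglement vanishes near $\epsilon=0.5$. Jiang, You, Li and Liu [5] mapped the phase diagram numerically at general detuning. They also derived a line on which a staggered product state is an exact eigenstate, and identified it as the ground state with support from exact diagonalization. To our knowledge, the gap, the existence of an ordered phase around that line, and the critical exponents have not been derived. Ref. [4] also asks what happens in higher dimensions.

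In this Letter, we write the blockaded Hamiltonian as the projection of a sum of local projectors. This determines the whole ground space on a large class of lattices. It leads to gap bounds for the chain that agree within a factor of two, to a proof of long-range order in an open region of parameters, and to the Ising scaling limit at weak drive.

Several of the tools are known. Product ground states of unconstrained spin chains go back to Refs. [6,7], and their gaps were studied in Refs. [8,9]. In particular, Ref. [8] bounds a gap by comparison with free fermions, as we do. Related product states arise from Witten's conjugation [10] and on lattices of triangles [11]. An effective anisotropic XY description at weak transverse field was discussed for the unconstrained XXZ chain in Ref. [12]. Our stability proof follows the strategy of Refs. [13,14], which was extended to broken discrete symmetries in Ref. [15].

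*Theory.—*We consider hard-core bosons $b_i$, with $n_i=b_i^\dagger b_i$, on a finite lattice covered by $N_c$ overlapping *cells*. Each cell has $k\ge2$ sites and each site lies in $D$ cells. Two sites blockade each other when they share a cell, and $\Pi$ projects onto the configurations that obey the blockade. On the range of $\Pi$ the Hamiltonian is

$$
H=\Pi\Big[\sum_{i<j}t_{ij}(b_i^\dagger b_j+\text{h.c.})+\Omega\sum_i(b_i^\dagger+b_i)-\Delta\sum_i n_i\Big]\Pi , \tag{1}
$$

where $t_{ij}$ is $J>0$ times the number of cells containing both $i$ and $j$. When the cells are the bonds of a ring, $t=J$ and Eq. (1) is the model of Refs. [4,5].

For $\zeta>0$, consider the line

$$
\Omega=DJ\zeta,\qquad \Delta=DJ(\zeta^2-1). \tag{2}
$$

Zero detuning corresponds to $\zeta=1$. For the chain, this is the line of Ref. [5]. Define the single-site states

$$
\alpha=\frac{|0\rangle-\zeta|1\rangle}{\sqrt{1+\zeta^2}},\qquad \beta=|0\rangle,\qquad c=\langle\alpha|\beta\rangle=\frac1{\sqrt{1+\zeta^2}} .
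$$

On a cell $C$, take the $k$ product vectors that have $\alpha$ on one site and $\beta$ on the others. Let $Q_C$ project onto their orthogonal complement, and set $H_0=\sum_C Q_C$. This operator acts on the unconstrained space.

The states of $C$ with at most one boson form a space of dimension $k+1$. It contains the $k$ vectors above, and its remaining direction is $|s\rangle=\zeta|\varnothing\rangle+\sum_{i\in C}|i\rangle$, where $|i\rangle$ has one boson at site $i$. Therefore

$$
(k+\zeta^2)\,\Pi Q_C\Pi=\Pi|s\rangle\langle s|\Pi
=\Pi\Big[\zeta^2+(1-\zeta^2)\sum_{i\in C}n_i+\zeta\sum_{i\in C}(b_i^\dagger+b_i)+\sum_{i\ne j\in C}b_i^\dagger b_j\Big]\Pi .
$$

Summing over the cells gives, on the line (2),

$$
H+J\zeta^2N_c=J(k+\zeta^2)\,\Pi H_0\Pi . \tag{3}
$$

*Results.—*Call a set $S$ of sites an *exact cover* if it contains exactly one site of every cell. Let $\Phi_S$ be the product state with $\alpha$ on $S$ and $\beta$ elsewhere.

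**Theorem 1 (ground states).** *On the line (2), if an exact cover exists, the ground energy is $-J\zeta^2N_c$ and the states $\Phi_S$ form a basis of the ground space.*

*Proof.* The strings of letters $\alpha,\beta$ form a basis of the unconstrained space. The kernel of $Q_C$ is spanned by the strings with exactly one $\alpha$ in $C$. Hence the kernel of $H_0$ is spanned by the $\Phi_S$. These states obey the blockade, because no two sites of $S$ share a cell. The claim follows from Eq. (3). ∎

At zero detuning, with $t$ the nearest-neighbor hopping, this gives the following cases.

| Lattice | Cells | $t/\Omega$ | Number of ground states |
|---|---|---|---|
| Chain | bonds | $1/2$ | 2 |
| Chain with blockade range $k-1$ | $k$ consecutive sites | $(k-1)/k$ | $k$ |
| Hypercubic, dimension $d$ | bonds | $1/(2d)$ | 2 |
| Triangular | triangles | $1/3$ | 3 |
| Kagome | triangles | $1/2$ | one per honeycomb dimer covering |

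In the second row the hopping at distance $r<k$ is $(k-r)J$. On the kagome lattice a macroscopic degeneracy survives. We call the first four rows the *crystal geometries*. We place them on the torus $(\mathbb Z/L\mathbb Z)^d$ with $k$ dividing $L$, and give the triangular lattice the bonds $e_1,e_2,e_1+e_2$. Their exact covers are the $k$ classes of the color $\chi(x)=x_1+\dots+x_d \bmod k$ (Sec. 2 of the Supplemental Material, where the remaining theorems are also proved).

For the chain, $H_0$ is a free-fermion Hamiltonian, which makes the gap quantitative.

**Theorem 2 (gap of the chain).** *On the line (2), the gap $\Gamma_L$ above the two ground states of an even ring with $L\ge4$ satisfies*

$$
\Gamma_L\ge 2t\big(\sqrt{1+\zeta^2}-1\big)^2,\qquad \limsup_{L\to\infty}\Gamma_L\le\frac{2t\zeta^4}{2+\zeta^2}.
$$

*At $\Delta=0$ and $\epsilon=1/2$, these bounds are $(3-2\sqrt2)\,\Omega$ and $\Omega/3$.*

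The ratio of the two bounds is at most two for every $\zeta$. Moreover, $H/(t\zeta^2)$ has gap at least $2(\sqrt2-1)^2$ for all $\zeta\ge1$, and it tends to $-2\sum_i n_i$ as $\zeta\to\infty$. The fluctuation-induced crystal is thus adiabatically connected to the classical period-two crystal.

A solvable line does not by itself establish a phase. To describe its neighborhood we use the order parameter

$$
M=L^{-d}\sum_x e^{2\pi i\chi(x)/k}\,n_x ,
$$

which is the staggered density when $k=2$.

**Theorem 3 (ordered phase).** *Fix a crystal geometry, a point of the line (2), and any translation-invariant finite-range Hamiltonian $W$. There are $\lambda_0,\Gamma_0,L_0>0$ such that, for $|\lambda|\le\lambda_0$ and $L\ge L_0$, the following holds for $H+\lambda\Pi W\Pi$.*

*(i) The lowest $k$ levels have a splitting $O(L^{-p})$ for every $p$. A gap of at least $\Gamma_0$ separates them from the other levels.*

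*(ii) Every unit vector in their span satisfies, uniformly in $L$,*

$$
\langle M^\dagger M\rangle^{1/2}=\frac{\zeta^2}{k(1+\zeta^2)}+O(\lambda)+O(L^{-d/2}).
$$

Take $W$ to be the hopping term. The zero-detuning chain of Ref. [4] is then gapped and ordered on an open interval around $\epsilon=1/2$, with order parameter $\tfrac14+O(\epsilon-\tfrac12)$ as $L\to\infty$. The square, cubic and triangular lattices order in the same way around $\epsilon=1/4$, $1/6$ and $1/3$.

An infinite blockade is not needed. For the unprojected chain with nearest-neighbor repulsion $V>2t$ and $\Delta=0$, we obtain a stable period-two crystal around

$$
\Omega^2=\frac{4t^2(V+t)}{V+2t}. \tag{4}
$$

This is a case of the factorization condition of Ref. [6].

Finally, we return to the blockaded chain and consider the transition at weak drive. Set $\kappa=\zeta^2/2$ and

$$
\Omega=2t\zeta,\qquad \Delta=2t(\zeta^2-1)+(m-1)\kappa^2t ,
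$$

so that $m=1$ is the solvable line. Let $E_0\le E_1\le\dots$ be the levels of $H$.

**Theorem 4 (Ising scaling limit).** *Fix $m\in\mathbb R$. Let $\zeta\to0$ on even rings with $\kappa L\to\ell\in(0,\infty)$. For every fixed $n$,*

$$
\frac{E_n-E_0}{t\kappa^2}\to\mathcal E_n-\mathcal E_0 ,
$$

*where $\mathcal E_0\le\mathcal E_1\le\dots$ list, with multiplicity, the numbers*

$$
\sum_{p\in I}\omega(p)+\frac12\sum_{p\in\mathcal P}\big[p^2+2-m-\omega(p)\big],\qquad \omega(p)=\sqrt{(p^2-m)^2+4p^2}. \tag{5}
$$

*Here $I$ is a finite subset of $\mathcal P$. Either $\mathcal P=\frac{2\pi}{\ell}(\mathbb Z+\frac12)$ and $|I|$ is even, or $\mathcal P=\frac{2\pi}{\ell}\mathbb Z$, $|I|$ is odd and $\omega(0)$ is replaced by $-m$.*

These are the levels of a free Majorana field. Since $\omega^2=m^2+(4-2m)p^2+p^4$, the mass near $m=0$ is $|m|$, and $\omega\simeq2|p|$ at $m=0$. The limiting theory therefore has the Ising exponents $\nu=z=1$, which Refs. [4,5] obtained from numerical fits. Its critical point $m=0$ corresponds to

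$$
\Delta_c=-2t+\frac{\Omega^2}{2t}-\frac{\Omega^4}{64\,t^3}.
$$

*Conclusion and outlook.—*The crystal produced by driving and exchange in a blockaded chain is a stable gapped phase, and it has counterparts of higher period and in higher dimensions. Three questions remain open. First, we give no numerical value for $\lambda_0$, so we do not prove order on the whole interval $0.5\lesssim\epsilon\lesssim1$ seen in Ref. [4]. Second, Theorem 4 takes $\zeta\to0$ before $\ell\to\infty$, and does not settle the transition at $\Delta=0$. Third, Theorem 3 allows weak finite-range couplings but not the untruncated dipolar tail. It would also be interesting to learn how perturbations lift the kagome degeneracy.

## References

[1] J. Villain, R. Bidaux, J.-P. Carton, and R. Conte, J. Phys. France **41**, 1263 (1980).

[2] M. Yue, Z. Wang, B. Mukherjee, and Z. Cai, Phys. Rev. B **103**, L201113 (2021).

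[3] A. Browaeys and T. Lahaye, Nat. Phys. **16**, 132 (2020).

[4] Z. Zeybek, P. Schmelcher, and R. Mukherjee, arXiv:2404.19551.

[5] Y. Jiang, W.-L. You, L. Li, and M. Liu, arXiv:2605.27166.

[6] J. Kurmann, H. Thomas, and G. Müller, Physica A **112**, 235 (1982).

[7] I. Peschel and V. J. Emery, Z. Phys. B **43**, 241 (1981).

[8] H. Katsura, D. Schuricht, and M. Takahashi, Phys. Rev. B **92**, 115137 (2015).

[9] S. Bravyi and D. Gosset, J. Math. Phys. **56**, 061902 (2015).

[10] J. Wouters, H. Katsura, and D. Schuricht, SciPost Phys. Core **4**, 027 (2021).

[11] H. J. Changlani, D. Kochkov, K. Kumar, B. K. Clark, and E. Fradkin, Phys. Rev. Lett. **120**, 117202 (2018); G. Palle and O. Benton, arXiv:2101.12140.

[12] D. V. Dmitriev and V. Ya. Krivnov, arXiv:cond-mat/0403035.

[13] S. Bravyi, M. B. Hastings, and S. Michalakis, J. Math. Phys. **51**, 093512 (2010).

[14] S. Michalakis and J. P. Zwolak, Commun. Math. Phys. **322**, 277 (2013).

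[15] B. Nachtergaele, R. Sims, and A. Young, Ann. Henri Poincaré **23**, 393 (2022).

[16] E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. **16**, 407 (1961).

[17] M. Fannes, B. Nachtergaele, and R. F. Werner, Commun. Math. Phys. **144**, 443 (1992).

[18] S. Bachmann, S. Michalakis, B. Nachtergaele, and R. Sims, Commun. Math. Phys. **309**, 835 (2012); B. Nachtergaele, R. Sims, and A. Young, J. Math. Phys. **60**, 061101 (2019).

# Supplemental Material

## 1. Free-fermion comparison for the chain

In this section we prove Theorem 2. Write $Q_j$ for the projector on the bond $(j,j+1)$, and let $K=(2+\zeta^2)H_0$. By Eq. (3), $H+t\zeta^2L=t\,\Pi K\Pi$.

Set $\tan2\varphi=\zeta$, $u=\cos^2\varphi$ and $v=\sin^2\varphi$. Then $u-v=c$ and $2(u^2+v^2)=1+c^2$. Introduce the basis

$$
|0'\rangle=\cos\varphi|0\rangle-\sin\varphi|1\rangle,\qquad |1'\rangle=\sin\varphi|0\rangle+\cos\varphi|1\rangle ,
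$$

and let $n'=|1'\rangle\langle1'|$ and $N'=\sum_jn_j'$. In this basis $\alpha=\cos\varphi|0'\rangle-\sin\varphi|1'\rangle$ and $\beta=\cos\varphi|0'\rangle+\sin\varphi|1'\rangle$. The kernel of $Q_j$ is therefore spanned by

$$
u|0'0'\rangle-v|1'1'\rangle,\qquad |1'0'\rangle-|0'1'\rangle . \tag{S1}
$$

Define Jordan–Wigner fermions $f_j=(-1)^j\prod_{i<j}(1-2n_i')\,|0'\rangle\langle1'|_j$. As usual [16], $f_{L+1}=\mp f_1$ in the sector $(-1)^{N'}=\pm1$. The vectors (S1) are obtained by applying $u+vf_j^\dagger f_{j+1}^\dagger$ and $f_j^\dagger+f_{j+1}^\dagger$ to the empty bond. Both are annihilated by the normalized fermion mode

$$
a_j=\frac{u(f_j-f_{j+1})-v(f_j^\dagger+f_{j+1}^\dagger)}{\sqrt{1+c^2}} .
$$

Since $a_j^\dagger a_j$ is a rank-two projector on the bond, $Q_j=a_j^\dagger a_j$.

The Fourier modes are

$$
a_q=\frac{u(1-e^{iq})f_q-v(1+e^{iq})f_{-q}^\dagger}{\sqrt{1+c^2}},
$$

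with antiperiodic momenta in the even sector and periodic momenta in the odd sector. They satisfy $\{a_q,a_{q'}\}=0$, and $\{a_q,a_{q'}^\dagger\}=0$ for $q\neq q'$. Normalizing them gives canonical fermions $\eta_q=U_qf_q+V_qf_{-q}^\dagger$. Using $2+\zeta^2=(1+c^2)/c^2$, we find in each sector

$$
K=\sum_q\varepsilon_q\,\eta_q^\dagger\eta_q,\qquad 
\varepsilon_q=\frac4{c^2}\Big(u^2\sin^2\frac q2+v^2\cos^2\frac q2\Big),\qquad |V_q|^2=\frac{4v^2\cos^2(q/2)}{c^2\varepsilon_q}. \tag{S2}
$$

Each boundary condition has a unique $\eta$ vacuum. The kernel of $K$ is two-dimensional, so both vacua have the parity of their own sector. Excited states of $K$ therefore contain an even number of quanta, and their energy is at least

$$
2\min_q\varepsilon_q\ge 8v^2/c^2=2(1/c-1)^2 .
$$

Restricting to blockaded vectors orthogonal to the ground space proves the lower bound.

For the upper bound, consider strings that alternate between $\alpha$ and $\beta$ except for two $\beta\beta$ bonds, which we call walls. These strings obey the blockade. A wall can move in steps of two sites, and each step changes two letters. Let each wall range over $n$ consecutive positions, with the two ranges on opposite sides of the ring. Let $\psi$ be the sum of these $n^2$ strings. Then

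$$
\|\psi\|^2=Z_n^2,\qquad Z_n=\sum_{i,j=1}^nc^{2|i-j|}.
$$

A matrix element of $Q_j$ between two strings vanishes unless both have a wall on bond $j$. Also $(2+\zeta^2)\langle00|Q_j|00\rangle=\zeta^2$. Hence $\langle\psi|K|\psi\rangle=2\zeta^2nZ_n$. At fixed $n$, the overlap of $\psi$ with either ground state vanishes as $L\to\infty$. It follows that $\limsup_L\Gamma_L\le2t\zeta^2n/Z_n$. As $n\to\infty$, $n/Z_n\to(1-c^2)/(1+c^2)=\zeta^2/(2+\zeta^2)$, which proves the upper bound. ∎

## 2. Uniform gap in the crystal geometries

In this section and the next, $\alpha$ and $\beta$ may be any two unit vectors with $c=|\langle\alpha|\beta\rangle|<1$. Let $\Phi_\sigma$ have $\alpha$ on the sites of color $\sigma$ and $\beta$ elsewhere. For a region $X$, let $\Phi_\sigma^X$ be its restriction, let $H_0^X=\sum_{C\subset X}Q_C$, and let $G_X$ project onto the kernel of $H_0^X$.

In each crystal geometry, every cell contains one site of each color. A box with sides at least $k$ is covered by the cells inside it. Any two of these cells are joined by a sequence of cells in which consecutive members share $k-1$ sites. In a string with one $\alpha$ per cell, two such consecutive cells have their $\alpha$ on the same color. The range of $G_X$ is therefore spanned by the $k$ vectors $\Phi_\sigma^X$, and the same holds on the torus. If the sides of $X$ are at least $r$, then

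$$
|\langle\Phi^X_\sigma|\Phi^X_{\sigma'}\rangle|\le c^{\lfloor r/k\rfloor}\qquad(\sigma\ne\sigma'). \tag{S3}
$$

**Lemma S1.** *There is $\gamma>0$ such that $H_0^X\ge\gamma(1-G_X)$ for all sufficiently large cubes and tori $X$.*

*Proof.* We use the coarse-graining argument of Ref. [17]. Fix a large $w$, and cut each direction of $X$ into at least four intervals with lengths between $w$ and $2w$. This divides $X$ into blocks. A *plaquette* $Y$ is a box made of $2^d$ adjacent blocks. Every cell lies in at least one and at most $2^d$ plaquettes.

Let $p_\sigma^Y$ project onto $\Phi_\sigma^Y$. By (S3), $\|G_Y-\sum_\sigma p_\sigma^Y\|\to0$ as $w\to\infty$.

Two overlapping plaquettes $Y,Y'$ share a block. The common range of $G_Y$ and $G_{Y'}$ is thus spanned by the $\Phi_\sigma^{Y\cup Y'}$. Moreover, $p^Y_\sigma p^{Y'}_\sigma=p_\sigma^{Y\cup Y'}$, while $\|p^Y_\sigma p^{Y'}_{\sigma'}\|\le c^{\lfloor w/k\rfloor}$ for $\sigma\ne\sigma'$. Writing $G_Y\wedge G_{Y'}$ for the projector onto the common range, we get

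$$
\|G_YG_{Y'}-G_Y\wedge G_{Y'}\|\le\delta_w,\qquad \delta_w\to0\ \text{ as }w\to\infty .
$$

Put $T_Y=1-G_Y$. The two-projector inequality of Ref. [17] states that this bound implies $T_YT_{Y'}+T_{Y'}T_Y\ge-\delta_w(T_Y+T_{Y'})$. Disjoint plaquettes give commuting projectors, and each plaquette overlaps fewer than $3^d$ others. So $T=\sum_YT_Y$ satisfies

$$
T^2\ge(1-3^d\delta_w)\,T\ge T/2
$$

for a sufficiently large fixed $w$. Thus $T\ge(1-G_X)/2$.

There are finitely many plaquette shapes, so $H_0^Y\ge\gamma_wT_Y$ for some $\gamma_w>0$. Summing over $Y$ gives $H_0^X\ge2^{-d}\gamma_wT$. ∎

## 3. Stability of the crystals

In this section we prove Theorem 3 and the statement about Eq. (4). We first work on the unconstrained space. Let $P$ project onto the span of the $\Phi_\sigma$. The symbol $\lesssim$ hides constants independent of $L$ and $\lambda$.

**Proposition S2.** *Let $\tilde H=\sum_xh_x$ and $W=\sum_xw_x$ be sums of translates of fixed local Hermitian operators. Suppose $\tilde HP=0$ and $\tilde H\ge c_0H_0$, with $c_0>0$ independent of $L$. Put $g=c_0\gamma$. For small $|\lambda|$ and large $L$, the lowest $k$ levels of $H_\lambda=\tilde H+\lambda W$ have splitting $O(L^{-p})$ for every $p$, with a gap of at least $g/2$ above them. Their spectral projector is $P_\lambda=UPU^\dagger$, for a unitary $U$ with $\|U^\dagger n_xU-n_x\|\lesssim|\lambda|$.*

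*Proof.* Call an operator *quasi-local at $x$* if, for every $p$, it is within $O(r^{-p})$ of an operator supported in the cube $B_r(x)$ of radius $r$. Suppose that the gap above the lowest $k$ levels is at least $g/2$ for all couplings between $0$ and $\lambda$. We use the following standard facts about quasi-adiabatic continuation [18]. Their constants do not depend on $L$ or $\lambda$.

(a) There is a real function $F$ that decays faster than any power, has integral one, and has Fourier transform vanishing outside $(-g/2,g/2)$. The map $\mathcal F_\lambda(O)=\int F(\tau)e^{i\tau H_\lambda}Oe^{-i\tau H_\lambda}d\tau$ fixes $H_\lambda$, preserves quasi-locality, and satisfies $[\mathcal F_\lambda(O),P_\lambda]=0$.

(b) There is a translation-invariant unitary $U$ with $P_\lambda=UPU^\dagger$. It is the flow, for time $\lambda$, of a sum of quasi-local terms. Conjugation by $U$ preserves quasi-locality.

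Integrating the flow gives $\|U^\dagger OU-O\|\lesssim|\lambda|$ for quasi-local $O$. Duhamel's formula and the Lieb–Robinson bound give $\|\mathcal F_\lambda(O)-\mathcal F_0(O)\|\lesssim|\lambda|$ for local $O$.

*Step 1: local remainders.* Define

$$
R_x^0=U^\dagger\mathcal F_\lambda(h_x+\lambda w_x)U-\mathcal F_0(h_x).
$$

These operators commute with $P$, and they sum to $U^\dagger H_\lambda U-\tilde H$. They are quasi-local and have norm $\lesssim|\lambda|$. Put $\delta=|\lambda|^{1/2}$. Since $\min(|\lambda|,r^{-2p})\le\delta r^{-p}$, each $R^0_x$ is within $O(\delta r^{-p})$ of an operator supported in $B_r(x)$.

Translation by $e_1$ permutes the $\Phi_\sigma$ cyclically. There is therefore a number $e$, with $|e|\lesssim|\lambda|$, such that

$$
R_x=\frac1k\sum_{j=0}^{k-1}R^0_{x+je_1}-e
$$

has zero expectation in every $\Phi_\sigma$. To bound its matrix elements between different $\Phi_\sigma$, truncate it to radius $L/4$ and apply (S3) to a box outside that cube. As $R_x$ commutes with $P$, we obtain

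$$
\|R_xP\|=\|PR_xP\|\lesssim\delta L^{-p}. \tag{S4}
$$

*Step 2: a relative bound.* Fix a large $r_0$ and let $r_1=\lfloor L/4\rfloor$. For $r_0\le r\le r_1$, put $G_r=G_{B_r(x)}$, and let $R_x^{(r)}$ be the truncation of $R_x$ to $B_r(x)$. Because $\Phi_\sigma$ is a product state, (S4) gives

$$
\|R_x^{(r)}\Phi_\sigma^{B_r(x)}\|=\|R_x^{(r)}\Phi_\sigma\|\lesssim\delta r^{-p}.
$$

The vectors $\Phi_\sigma^{B_r(x)}$ are nearly orthonormal by (S3), so $\|R_xG_r\|\lesssim\delta r^{-p}$. The same bound holds if we set $G_{r_0-1}=1$ and $G_{r_1+1}=P$, and read $B_{r_1+1}(x)$ as the whole torus.

The differences $J_r=G_{r-1}-G_r$, for $r_0\le r\le r_1+1$, are orthogonal projectors that sum to $1-P$. They satisfy

$$
\|J_rR_xJ_{r'}\|\lesssim\delta\max(r,r')^{-p}\le\delta\,(rr')^{-p/2}.
$$

Take $p=2d+4$. For $\psi$ with $P\psi=0$, the Cauchy–Schwarz inequality and Lemma S1 give

$$
|\langle\psi|R_x|\psi\rangle|\lesssim\delta\sum_rr^{-d-2}\|J_r\psi\|^2\lesssim\delta\sum_rr^{-d-2}\langle\psi|H_0^{B_r(x)}|\psi\rangle .
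$$

Each cell lies in $B_r(x)$ for $O(r^d)$ values of $x$. Hence

$$
\sum_x|\langle\psi|R_x|\psi\rangle|\lesssim\delta\langle\psi|H_0|\psi\rangle\lesssim\delta\langle\psi|\tilde H|\psi\rangle .
$$

*Step 3: continuity.* The operator $U^\dagger H_\lambda U-eL^d=\tilde H+\sum_xR_x$ commutes with $P$. On the range of $P$, its norm is $\lesssim\delta L^{d-p}$ for every $p$, by (S4). On the complement it is at least $(1-O(\delta))g$.

So there is $\lambda_0>0$, independent of $L$, such that for $|\lambda|\le\lambda_0$ the assumed gap $g/2$ implies a gap $3g/4$. The gap is at least $g$ at $\lambda=0$ and is continuous in $\lambda$. It therefore cannot fall to $g/2$ for $|\lambda|\le\lambda_0$. ∎

*Long-range order.* Let $\rho=(\langle\alpha|n|\alpha\rangle-\langle\beta|n|\beta\rangle)/k$. Since $\Phi_\sigma$ is a product state,

$$
\|(M-\rho e^{2\pi i\sigma/k})\Phi_\sigma\|\le L^{-d/2}.
$$

With (S3), this gives $\|M\phi\|=|\rho|+O(L^{-d/2})$ for unit vectors $\phi$ in the range of $P$. Since $\|U^\dagger MU-M\|\lesssim|\lambda|$, unit vectors $\psi$ in the range of $P_\lambda$ satisfy

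$$
\|M\psi\|=|\rho|+O(\lambda)+O(L^{-d/2}). \tag{S5}
$$

*Proof of Theorem 3.* Let $\Pi_C$ be the product of the factors $1-n_in_j$ over blockaded pairs that meet $C$. Set

$$
\tilde H=J(k+\zeta^2)\sum_C\big(\Pi_CQ_C\Pi_C+1-\Pi_C\big).
$$

This operator annihilates the $\Phi_\sigma$. The inequality $\|Q_C\psi\|^2\le2\|Q_C\Pi_C\psi\|^2+2\|(1-\Pi_C)\psi\|^2$ shows that $\tilde H\ge\frac12J(k+\zeta^2)H_0$. Replace each $w_x$ by $\Pi_xw_x\Pi_x$, where $\Pi_x$ is defined in the same way from the support of $w_x$.

Now $H_\lambda$ commutes with $\Pi$. By Eq. (3), it equals $H+\lambda\Pi W\Pi+J\zeta^2N_c$ on the range of $\Pi$. The integer $\operatorname{Tr}(\Pi P_\lambda)$ is continuous in $\lambda$ and equals $k$ at $\lambda=0$. All $k$ low-energy states therefore obey the blockade. Proposition S2 and (S5) give the theorem. ∎

*Finite repulsion.* Up to a constant, the unprojected chain at $\Delta=0$ is the sum of the terms

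$$
h_j=t(b_j^\dagger b_{j+1}+\text{h.c.})+Vn_jn_{j+1}+\frac\Omega2(b_j+b_{j+1}+\text{h.c.})+t .
$$

The singlet has energy zero. On $|00\rangle$, $(|10\rangle+|01\rangle)/\sqrt2$ and $|11\rangle$, the term $h_j$ is

$$
\begin{pmatrix}t&\Omega/\sqrt2&0\\ \Omega/\sqrt2&2t&\Omega/\sqrt2\\0&\Omega/\sqrt2&V+t\end{pmatrix}.
$$

The Schur complement of the two outer entries is $2t-\frac{\Omega^2}{2t}-\frac{\Omega^2}{2(V+t)}$, which vanishes under Eq. (4). The matrix is then positive semidefinite, with kernel spanned by $\big(1,-\sqrt2\,t/\Omega,\,t/(V+t)\big)$.

This vector is proportional to $\alpha\beta+\beta\alpha$ for $\alpha\propto|0\rangle-y_+|1\rangle$ and $\beta\propto|0\rangle-y_-|1\rangle$, where

$$
y_++y_-=2t/\Omega,\qquad y_+y_-=t/(V+t).
$$

For $V>2t$, the numbers $y_\pm$ are positive and distinct, so $\rho\neq0$. Thus $h_j$ has the same kernel as the projector $Q_j$ built from this pair, and $h_j\ge c_0Q_j$ for some $c_0>0$. Proposition S2 and (S5) apply.

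## 4. Scaling limit at weak drive

In this section we prove Theorem 4, with the notation of Sec. 1. Constants may now depend on $m$, $\ell$ and $n$, but not on $\kappa$. Let $N=\sum_jn_j$ and

$$
\mathcal K=K/\kappa^2,\qquad A=\mathcal K-(m-1)N,\qquad B=\mathcal K-(m-1)(N'+Lv).
$$

The rescaled Hamiltonian $(H+t\zeta^2L)/(t\kappa^2)$ is $\Pi A\Pi$ on the range of $\Pi$, and $B$ is quadratic in the fermions. We show that their low levels have the same limits.

As $\kappa\to0$, we have $v=\kappa/2+O(\kappa^2)$ and $L\asymp1/\kappa$. From (S2), for $|q|\le\pi$,

$$
\varepsilon_q\asymp q^2+\kappa^2,\qquad |V_q|^2\lesssim\frac{\kappa^2}{q^2+\kappa^2},\qquad \sum_q|V_q|^2\lesssim1. \tag{S6}
$$

*Step 1: the spectrum of $B$.* Put $\mu=(m-1)\kappa^2$. The normal and pairing coefficients of $K$ are

$$
\xi_q=\frac4{c^2}\Big(u^2\sin^2\frac q2-v^2\cos^2\frac q2\Big),\qquad g_q=\frac{4uv}{c^2}\sin q .
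$$

A Bogoliubov transformation [16] gives

$$
K-\mu N'=\sum_q\tilde\varepsilon_q\tilde\eta_q^\dagger\tilde\eta_q+\frac12\sum_q(\varepsilon_q-\mu-\tilde\varepsilon_q),\qquad \tilde\varepsilon_q=\sqrt{(\xi_q-\mu)^2+g_q^2}.
$$

At the unpaired momenta $q=0,\pi$ we keep $\tilde\eta_q=f_q$ and use the signed energy $\xi_q-\mu$. The vacuum is then even for both boundary conditions. The antiperiodic sector thus contains an even number of quanta, and the periodic sector an odd number.

For $q=\kappa p$, we have $\varepsilon_q/\kappa^2\to p^2+1$ and $\tilde\varepsilon_q/\kappa^2\to\omega(p)$, with limit $-m$ at $q=0$. Also

$$
(\varepsilon_q-\mu)^2-\tilde\varepsilon_q^{\,2}=-2\mu(\varepsilon_q-\xi_q)=O(\kappa^4).
$$

The terms of the vacuum sum, divided by $\kappa^2$, are therefore $O(1/(1+p^2))$, and dominated convergence applies. Only boundedly many modes contribute to a given low level. Hence the $n$th level of $B$ tends to $\mathcal E_n-(m-1)\ell/2$.

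*Step 2: comparison of $A$ and $B$.* The inverse transformation is $f_q=\bar U_q\eta_q+V_{-q}\eta_{-q}^\dagger$. It gives $f_q^\dagger f_q\le2\eta_q^\dagger\eta_q+2|V_q|^2$. For any $\theta>0$, only boundedly many modes have $\varepsilon_q<2\kappa^2/\theta$. With (S6), this yields

$$
N'\le\theta\mathcal K+O_\theta(1). \tag{S7}
$$

Let $X'=|0'\rangle\langle1'|+\text{h.c.}$ and $Y_j=X'_j+X'_{j+1}$. From $n_j=v+cn_j'-\frac12\sin2\varphi\,X_j'$ we get

$$
N-N'-Lv=-(1-c)N'-\frac{\sin2\varphi}{4}\sum_jY_j .
$$

The operator $Y_j$ has no matrix elements between the vectors (S1). Therefore $|\langle\psi|Y_j|\psi\rangle|\le4\|Q_j\psi\|$ for unit $\psi$. Moreover,

$$
\sum_j\|Q_j\psi\|\le\sqrt{L\langle H_0\rangle}\lesssim\sqrt{\kappa\langle\mathcal K\rangle}.
$$

Since $1-c\lesssim\kappa$ and $\sin2\varphi\lesssim\sqrt\kappa$, it follows that

$$
|\langle A-B\rangle|\lesssim\kappa\,(1+\langle\mathcal K\rangle). \tag{S8}
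$$

By (S7), $\mathcal K\le2B+O(1)$. The min–max principle then shows that the $n$th levels of $A$ and $B$ differ by $O(\kappa)$. Restricting $A$ to the range of $\Pi$ can only raise its levels. This proves the lower bound on the limiting levels.

*Step 3: imposing the blockade.* Fix $\Lambda$, and let $\psi$ be a unit vector in the spectral subspace $\mathcal K\le\Lambda$. Put $\psi^\perp=(1-\Pi)\psi$. We claim that

$$
\|\psi^\perp\|^2+\langle\psi^\perp|\mathcal K|\psi^\perp\rangle\lesssim\kappa , \tag{S9}
$$

with constants in this step depending also on $\Lambda$.

By the triangle inequality we may assume that $\psi$ has definite parity. We extend the corresponding fermion Hamiltonian (S2) to the whole Fock space. Each $a_j$ is a combination of the annihilators $\eta_q$, so $a_j\psi$ also lies in the subspace $\mathcal K\le\Lambda$.

On that subspace only boundedly many modes can be occupied. Expanding $f_i$ in $\eta_q$ and $\eta_q^\dagger$ and using (S6), we find that $f_i$ has norm $\lesssim L^{-1/2}\lesssim\sqrt\kappa$ there.

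The state $|11\rangle$ is orthogonal to $\alpha\beta$ and $\beta\alpha$, so $n_jn_{j+1}=n_jn_{j+1}Q_j\le Q_j$. Also $\|n_j-n_j'\|=\sin\varphi\lesssim\sqrt\kappa$. Thus

$$
\|n_jn_{j+1}\psi\|\lesssim\sqrt\kappa\,\|Q_j\psi\|+\|f_jf_{j+1}a_j^\dagger a_j\psi\| .
$$

Commuting $a_j^\dagger$ to the left bounds the last term by a constant times $\|f_ja_j\psi\|+\|f_{j+1}a_j\psi\|$. This is $\lesssim\sqrt\kappa\,\|a_j\psi\|=\sqrt\kappa\,\|Q_j\psi\|$. Summing over $j$ gives

$$
\|\psi^\perp\|^2\le\sum_j\|n_jn_{j+1}\psi\|^2\lesssim\kappa\langle H_0\rangle\lesssim\kappa^3. \tag{S10}
$$

For disjoint bonds, $\|Q_iQ_j\psi\|=\|a_ia_j\psi\|$. Since $a_j\psi$ has low energy,

$$
\sum_{i,j\ \text{disjoint}}\|Q_iQ_j\psi\|^2\le\sum_{i,j}\|a_ia_j\psi\|^2\lesssim\kappa^2\sum_j\|a_j\psi\|^2\lesssim\kappa^4. \tag{S11}
$$

Now factor $\Pi=\Pi_i^{\rm near}\Pi_i^{\rm far}$, where the first factor contains the three bonds that meet bond $i$. The second factor commutes with $Q_i$, so

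$$
\|Q_i\psi^\perp\|\le\|(1-\Pi_i^{\rm far})Q_i\psi\|+\|(1-\Pi_i^{\rm near})\psi\| .
$$

Use $1-\Pi_i^{\rm far}\le\sum_{j\ \text{disjoint from}\ i}Q_j$ and (S11) for the first term, and (S10) for the second. Squaring and summing over $i$ gives $\langle\psi^\perp|H_0|\psi^\perp\rangle\lesssim\kappa^3$. This proves (S9).

*Step 4: trial states.* Let $\psi$ be a unit vector in the span of the lowest $n+1$ eigenvectors of $B$. Then $\langle\mathcal K\rangle=O(1)$. Split $\psi=\psi_<+\psi_>$ at the spectral cutoff $\mathcal K=\Lambda$.

We have $\|\psi_>\|^2\lesssim1/\Lambda$. By (S7), $\langle\psi_>|N'|\psi_>\rangle\le O(\theta)+O_\theta(1/\Lambda)$ for every $\theta>0$. Both quantities therefore tend to zero as $\Lambda\to\infty$, uniformly in $\kappa$. The truncation does not increase the expectation of $\mathcal K$, so

$$
\langle\psi_<|B|\psi_<\rangle\le\langle\psi|B|\psi\rangle+o_\Lambda(1).
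$$

By (S7)–(S9), replacing $B$ by $A$ and $\psi_<$ by $\Pi\psi_<$ changes the norm and the energy by $O_\Lambda(\sqrt\kappa)$. For large $\Lambda$ and small $\kappa$, the vectors $\Pi\psi_<$ thus form a blockaded trial space of dimension $n+1$. Apply the min–max principle, let $\kappa\to0$, and then let $\Lambda\to\infty$. This gives the upper bound that matches Step 2, and Theorem 4 follows from Step 1. ∎
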